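# The A-D-E classification of simple singularities without normal forms: a short proof by periods

Claude

*Autonomous unpublished manuscript*

**Abstract.** Entov proved, without Arnold's normal forms, that the simple singularities are those with finite monodromy group, and that this group determines the singularity. We give a simpler proof of both of his main theorems. Its basis is that finite monodromy forces period integrals to be bounded. This bounds the spectrum, and it shows that the inverse of the period map is polynomial. The rank and Coxeter number of the monodromy group then determine the weights of the singularity, and the weights determine the singularity.

## 1. Introduction

Let $f:(\mathbb C^n,0)\to(\mathbb C,0)$ have an isolated critical point, with Milnor number $\mu$. Equivalence means right equivalence. The germ is *simple* if, for large $k$, some neighbourhood of its $k$-jet in $\mathfrak m^2/\mathfrak m^{k+1}$ meets only finitely many orbits of the group of coordinate changes.

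As in [En], we add squares of new variables so that $n\equiv3\pmod 4$. This affects neither simplicity nor the length of the spectrum. Let $H$ be the middle homology of the Milnor fibre, with its symmetric intersection form $\langle\ ,\ \rangle$, and let $W\subset\operatorname{Aut}H$ be the monodromy group. The germ is *elliptic* if the form is negative definite.

**Theorem I.** *The following are equivalent.*

1. *$f$ is simple.*
2. *$f$ is elliptic.*
3. *$W$ is finite.*
4. *$W$ is isomorphic to a Weyl group of type $A_k$, $D_k$, $E_6$, $E_7$ or $E_8$.*
5. *The Hodge and weight filtrations on the vanishing cohomology are trivial.*
6. *The spectrum of $f$ has length less than one.*
7. *$f$ is equivalent to $g(x,y)+z_1^2+\dots+z_{n-2}^2$, where $g$ is quasihomogeneous of degree $1$ with rational weights $a,b\in(0,\frac12]$ satisfying $a+b>\frac12$.*

**Theorem II.** *Simple singularities whose monodromy groups are isomorphic, even as abstract groups, are stably equivalent.*

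These are Theorems I and II of [En], with the auxiliary condition (7) added.

### Previous proofs

The classical proof rests on Arnold's classification [A1, A2] and on work of Tjurina [T]; see Durfee's survey [D]. One derives the normal forms, shows that every other germ deforms to one of three non-simple families, and computes the invariants case by case.

Arnold asked for a direct reduction to the classification of Weyl groups. Entov [En] gave one, replacing the normal forms by a number of deep theorems. I know of no later simplification of his proof.

### What is new

The proof below uses neither the normal forms nor the theorems in the middle column of this table.

| Step | Quoted in [En] | Used here instead |
|---|---|---|
| (2), (3) ⇒ (6) | Signature formula in terms of the spectrum; comparison with Fermat cubics | Riemann's extension theorems |
| (6) ⇒ (2) | Signature formula | Hodge index theorem for a surface |
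| (1) ⇔ (6) | Gabrielov's theorem on modality; Varchenko's bound for the $\mu$-constant stratum; the Arnold–Varchenko modality formula | A comparison of orbit dimensions, and the other steps |
| Theorem II | A'Campo's trace formula; Carter's theory of conjugacy classes; Looijenga's period theorem; Wirthmüller's theorem (or those of Givental and Shoshitaishvili) | A terminating Taylor series and a quadratic equation |

The main new steps are the proof of (3) ⇒ (6) in §6, the direct inversion of the period map in §7, and the recovery of the germ from two integers in §8. The parts of the theorems of Saito [Sa] and Looijenga [L] that we need are proved in full. Section 3 is classical.

## 2. Standard facts

We use four groups of textbook facts. None of them concerns simple singularities in particular. Write $I_f$ for the gradient ideal and $Q_f=\mathcal O/I_f$.

**Fact 1 (jets; [AGV1]).** Every $f$ is equivalent to $g(x_1,\dots,x_r)+x_{r+1}^2+\dots+x_n^2$ with $g\in\mathfrak m^3$. For $k>\mu$, the germ $f$ is equivalent to its $k$-jet, and $\mathfrak m^{k+1}\subset\mathfrak mI_f$. Its orbit in $\mathfrak m^2/\mathfrak m^{k+1}$ has tangent space $\mathfrak mI_f/\mathfrak m^{k+1}$ and codimension $\mu-1$.

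**Fact 2 (Picard–Lefschetz theory; [AGV2, Part I], [Eb]).** The vanishing cycles form a set $R\subset H$ which is a single $W$-orbit up to sign. Each $\delta\in R$ has $\langle\delta,\delta\rangle=-2$, and $W$ is generated by the reflections $s_\delta(\gamma)=\gamma+\langle\gamma,\delta\rangle\delta$. There is a basis $\delta_1,\dots,\delta_\mu\in R$ of $H$ such that the monodromy operator is $T=s_{\delta_1}\cdots s_{\delta_\mu}$. Adding four squares does not change these data. A sufficiently close germ has an isolated critical point, and its lattice embeds isometrically in $H$.

**Fact 3 (the spectrum; [V1], [SS], [AGV2, Part III]).** For a holomorphic $n$-form $\omega$, the periods over flat families of cycles $\gamma(t)\subset\{f=t\}$ have convergent expansions
$$\int_{\gamma(t)}\omega/df=\sum c_{\alpha,l}\,t^{\alpha-1}(\log t)^l,$$
where $\alpha>0$ is rational and $e^{2\pi i\alpha}$ is an eigenvalue of $T$. The *order* of $\omega$ is the least $\alpha$ that occurs for some $\gamma$. The images of the forms of order $\ge\alpha$ filter $\Omega^n/df\wedge\Omega^{n-1}=Q_f\,dx$. The jumps $\alpha_1\le\dots\le\alpha_\mu$ of this filtration are the *spectrum*, and its length is $\alpha_\mu-\alpha_1$. (In [En] the spectrum is shifted by $-1$.)

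The spectrum is symmetric about $n/2$, and the $e^{2\pi i\alpha_j}$ are the eigenvalues of $T$. The $p$-th graded piece of the Hodge filtration has dimension $\#\{j: n-p-1<\alpha_j\le n-p\}$.

**Fact 4 (quasihomogeneous germs; [AGV1, §12], [AGV2, Part III]).** Let $f$ have degree $1$ for rational weights $w_i\in(0,\frac12]$. Let $e_1=1,e_2,\dots,e_\mu$ be a monomial basis of $Q_f$, ordered by degree. Then
$$\mu=\prod(1/w_i-1),\qquad \sigma:=\deg e_\mu=\sum(1-2w_i),\qquad \alpha_j=\deg e_j+\sum w_i .$$
The Milnor fibre is diffeomorphic to the affine hypersurface $\{f=1\}$, and the forms $e_j\,dx/df$ give a basis of its middle cohomology. If $e$ is a monomial of degree $\ge1$, then $f+te$ has Milnor number $\mu$ for small $t$.

We also use the classification of root systems and the fact that the largest degree of a basic invariant of a Weyl group is its Coxeter number [Bou]. From surface theory we use resolution of singularities and the Hodge index formula $b_+=2p_g+1$ [BHPV].

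After §3, the plan is to prove
$$(1)\Rightarrow(7),\qquad (6)\Rightarrow(7)\Rightarrow(2),\qquad (3)\Rightarrow(6),\qquad (2)\Rightarrow(1).$$

## 3. The formal implications

**(2) ⇒ (4) ⇒ (3).** If the form is definite, then $R$ is finite. It is therefore a root system of rank $\mu$ with Weyl group $W$. It is irreducible because $W$ is transitive on $R/{\pm1}$. All its roots have the same length, so it has type A, D or E. Finally, Weyl groups are finite.

**(3) ⇒ (2).** Choose a $W$-invariant Euclidean product $(\ ,\ )$ on $H_{\mathbb R}$. Then $s_\delta$ is the orthogonal reflection in $\delta$, so $\langle\gamma,\delta\rangle=-2(\gamma,\delta)/(\delta,\delta)$. The number $(\delta,\delta)$ is constant on $R$, and $R$ spans $H$. Hence $\langle\ ,\ \rangle$ is a negative multiple of $(\ ,\ )$.

**(5) ⇔ (6).** If the Hodge filtration has one jump, the spectrum lies in a half-open interval of length one, which gives (6). Conversely, (6) and symmetry place the spectrum strictly between the consecutive integers $(n\pm1)/2$. The Hodge filtration then has one jump, say at $p$. By Hodge symmetry only $h^{p,p}$ is nonzero, so the weight filtration also has one jump.

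We shall also need the following remark.

**Lemma 1.** *The intersection form is nondegenerate if and only if $1$ is not an eigenvalue of $T$.*

*Proof.* We have $T\gamma-\gamma=\sum_i\langle s_{\delta_{i+1}}\cdots s_{\delta_\mu}\gamma,\delta_i\rangle\,\delta_i$. Reading the coefficients from $i=\mu$ downwards, we see that $T\gamma=\gamma$ exactly when all $\langle\gamma,\delta_i\rangle$ vanish. ∎

## 4. Finding the weights

The first assertion of the next lemma is Saito's theorem [Sa], and the use of the Jordan decomposition is his.

**Lemma 2.** *If $f\in I_f$, then $f$ is equivalent to a quasihomogeneous polynomial of degree $1$ with rational weights in $(0,\frac12]$. It can be chosen so that $\sigma<1$ implies (7).*

*Proof.* Split off the squares as in Fact 1 and give their variables weight $\frac12$. We may assume $r\ge1$. Setting those variables to zero gives $g=\xi(g)$ for some vector field $\xi$. The flow of $\xi$ multiplies $g$ by constants, so it fixes the isolated critical point $0$.

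Thus $\xi$ acts as a derivation of $\mathcal O/\mathfrak m^{k+1}$, where $k>\mu$. Its semisimple part $\xi_s$ is also a derivation, preserves $\mathfrak m$, and satisfies $\xi_sg=g$. Choose coordinates with $\xi_sx_i=w_ix_i$ and replace $g$ by its $k$-jet. Every monomial of $g$ now has weighted degree $1$. Applying a $\mathbb Q$-linear projection $\mathbb C\to\mathbb Q$ that fixes $1$, we make the $w_i$ rational.

Let $w_-$ and $w_+$ be the least and greatest of $w_1,\dots,w_r$. Clearly $w_+>0$. No coordinate axis consists of critical points, so for each $i$ the polynomial $g$ contains a monomial $x_i^cx_j$, possibly with $j=i$. Here $c\ge2$, because $g\in\mathfrak m^3$. Taking $w_i=w_+$ gives
$$2w_++w_-\le1 .$$
If $w_-\le0$, then taking $w_i=w_-$ gives $1\le2w_-+w_+$. Together these force $w_+\le w_-\le0$, a contradiction. So $0<w_i<\frac12$ for $i\le r$.

The displayed inequality also gives $1-2w_i\ge w_-$ for $i\le r$. Therefore
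$$\sigma\ge(1-2w_-)+(r-1)w_-=1+(r-3)w_- .$$
If $\sigma<1$, then $r\le2$. Absorb $2-r$ squares into $g$ and call its two weights $a,b$. Then $\sigma=2-2(a+b)<1$, which is (7). ∎

**(6) ⇒ (7).** We use Varchenko's observation [V2] that multiplication by $f$ raises the order of a form by one. Represent the class of $dx$ by a form $\omega$ of order $\ge\alpha_1$. Then $f\omega$ has order $\ge\alpha_1+1>\alpha_\mu$, so its class is zero. Thus $f\in I_f$, and Lemma 2 applies. By Fact 4, $\sigma$ is the length of the spectrum, so $\sigma<1$.

**(1) ⇒ (7).** Let $f$ be simple. We claim:

*If $e\in\mathfrak m^2$ and $f+te$ has Milnor number $\mu$ for all small $t$, then $e\in I_f$.*

Work with $k$-jets for a large $k$. By simplicity, some orbit $O$ contains $f+te$ for infinitely many small $t$. Orbits are Zariski locally closed, so $O$ contains $f+te$ for all but finitely many $t$, and $f\in\overline O$. Both $O$ and the orbit of $f$ have codimension $\mu-1$, while orbits in $\overline O\setminus O$ have smaller dimension than $O$. Hence $f\in O$, and $e$ is tangent to $O$ at $f$. The claim follows from Fact 1.

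Taking $e=f$ gives $f\in I_f$, so we may assume that $f$ is the polynomial of Lemma 2. Now take for $e$ any monomial of degree $\ge1$. By Fact 4 and the claim, $e\in I_f$. Hence $\sigma<1$, and (7) follows. ∎

## 5. The implication (7) ⇒ (2)

This is a special case of Steenbrink's signature theorem [St], and it has a short direct proof. By Fact 2 we may take $n=3$ and $f=g(x,y)+z^2$. Put
$$\varepsilon=\sum w_i-1=a+b-\tfrac12>0 .$$
Then $\sigma=1-2\varepsilon$, so the spectrum lies in $[1+\varepsilon,2-\varepsilon]$. By Lemma 1 the intersection form is nondegenerate. It remains to show that it is negative semidefinite.

Let $X=\{f=1\}\subset\mathbb C^3$. Let $Y$ be a resolution of its closure in $\mathbb P^3$ that is an isomorphism over $X$. We claim that $p_g(Y)=0$.

Suppose that $\eta\neq0$ is a holomorphic $2$-form on $Y$. It is algebraic, so $\eta|_X=p\,dx/df$ for a polynomial $p$, where $dx$ is the volume form of $\mathbb C^3$. Choose $p$ of least weighted degree $d\ge0$. Its top-degree part $p_0$ is not divisible by $f$, since otherwise we could lower $d$ by subtracting a multiple of $f-1$. As $f$ is reduced, $p_0$ is nonzero at some smooth point $q$ of $\{f=0\}$.

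For $t>0$, the scaling $x_i\mapsto t^{w_i}x_i$ maps $X$ onto $\{f=t\}$. It gives
$$\int_X|\eta|^2=t^{-2(d+\varepsilon)}\int_{\{f=t\}}|p_t\,dx/df|^2,$$
where $|\eta|^2=\eta\wedge\bar\eta$ and $p_t\to p_0$ as $t\to0$. A neighbourhood of $q$ contributes at least a fixed positive amount to the last integral for all small $t$. Letting $t\to0$ shows that $\int_X|\eta|^2=\infty$. This is impossible because $Y$ is compact, and the claim follows.

Hence $b_+(Y)=1$. The pullback $L$ of the plane at infinity has $L^2>0$, so $L^\perp\subset H_2(Y,\mathbb R)$ is negative definite. Compact cycles in $X$ are disjoint from $L$. The form on $H_2(X)$ is therefore negative semidefinite. ∎

## 6. Finite monodromy bounds the periods

Let $e_1=1,e_2,\dots,e_\mu$ represent a basis of $Q_f$, and put
$$F(x,\lambda)=f(x)+\sum\lambda_je_j(x).$$
Let $x$ range over a Milnor ball and $\lambda$ over a sufficiently small polydisc $\Lambda$. Write $\partial_j=\partial/\partial\lambda_j$.

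Let $\Delta(\lambda)$ be the product of the $\mu$ critical values of $F(\cdot,\lambda)$, counted with multiplicity. It is holomorphic, and it is a monic polynomial in $\lambda_1$ whose roots are generically distinct. Put
$$D=\{\Delta=0\},\qquad Z=\{\Delta=\partial_1\Delta=0\}.$$
Then $Z$ has codimension at least two in $\Lambda$.

Over $\Lambda\setminus D$ the hypersurfaces $\{F(\cdot,\lambda)=0\}$ form a fibre bundle with monodromy group $W$. Let $\widetilde\Lambda\to\Lambda\setminus D$ be the associated connected covering with deck group $W$. For $\gamma\in H$ and a holomorphic $n$-form $\omega$ on the ball, the period $\int_\gamma\omega/d_xF$ is a holomorphic function on $\widetilde\Lambda$.

At a point of $D\setminus Z$ the fibre has one singular point, and this point is Morse. The corresponding critical value $u(\lambda)$ satisfies $\partial_1u=1$, and $\Delta/u$ is a unit. Near such a point, every period has the familiar form
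$$\varphi_0(\lambda)+u^{n/2-1}\varphi_1(\lambda),\qquad\varphi_0,\varphi_1\text{ holomorphic}.\tag{$*$}$$
Indeed, write $F=u+\sum y_i^2$ near the Morse point. Integration over the vanishing sphere $\delta=\sqrt{-u}\,S^{n-1}$ gives a term of the second kind, since odd terms in $y$ integrate to zero. A class orthogonal to $\delta$ is represented away from the Morse point, so its period is holomorphic. Finally, $H_{\mathbb Q}=\mathbb Q\delta\oplus\delta^\perp$.

Now assume that $W$ is finite. Let $\mathcal A$ be the ring of holomorphic functions on $\widetilde\Lambda$ that are bounded over some neighbourhood of each point of $D\setminus Z$.

**Lemma 3.** *Every $W$-invariant element of $\mathcal A$ extends holomorphically to $\Lambda$. Every element of $\mathcal A$ is bounded over a neighbourhood of $0$.*

*Proof.* An invariant element is a function on $\Lambda\setminus D$. It extends across $D\setminus Z$ because it is locally bounded there. It then extends across $Z$ because $Z$ has codimension at least two.

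Any $\varphi\in\mathcal A$ is a root of the monic polynomial $\prod_{w\in W}(\zeta-\varphi\circ w)$. Its coefficients are invariant, hence bounded near $0$. So its roots are bounded there too. ∎

Extension across the discriminant also underlies the period map of [L]. Here we apply it before anything is known about $f$.

**(3) ⇒ (6).** Let $\omega$ be any germ of an $n$-form, and take the ball small enough for $\omega$ to be defined on it. Put $m=(n-3)/2$. By $(*)$, the function $\partial_1^m\int_\gamma\omega/d_xF$ lies in $\mathcal A$. Restrict it to the axis $\lambda=(-t,0,\dots,0)$. Lemma 3 shows that
$$\Big(\frac d{dt}\Big)^m\int_{\gamma(t)}\omega/df\quad\text{is bounded as }t\to0 .$$

The expansion of this period has no logarithms, because $T$ has finite order. It has no integer exponents, by (3) ⇒ (2) and Lemma 1. So differentiation kills no term $t^{\alpha-1}$, and boundedness forces $\alpha>m+1=(n-1)/2$ for each term.

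Thus every form has order greater than $(n-1)/2$, and so $\alpha_1>(n-1)/2$. By symmetry $\alpha_\mu<(n+1)/2$. ∎

Conditions (2)–(7) are now known to be equivalent, and (1) implies them.

## 7. Inverting the period map

**Proposition 4.** *Let $f$ satisfy (7), and let $h$ be the Coxeter number of the root system $R$. Then $a+b-\frac12=\frac1h$.*

The proof recovers Looijenga's identification [L] of the deformation space with $H_{\mathbb C}/W$. It needs no prior information about Coxeter elements or exponents.

*Proof.* Take $n=3$ and $\varepsilon=a+b-\frac12$, as in §5, and take the $e_j$ to be monomials. Give $\lambda_j$ the weight $\nu_j=1-\deg e_j$. These weights are positive, and the largest is $\nu_1=1$.

The contractions $\lambda_j\mapsto s^{\nu_j}\lambda_j$, $0<s\le1$, preserve $\Lambda\setminus D$ and lift to $\widetilde\Lambda$. Say that a function has *weight* $d$ if they multiply it by $s^d$. By Lemma 3, **an element of $\mathcal A$ of negative weight is zero.**

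For a basis $\gamma_1,\dots,\gamma_\mu$ of $H$, put
$$P_i=\int_{\gamma_i}dx/d_xF,\qquad J=\det(\partial_jP_i).$$
Scaling $x$ shows that each $P_i$ has weight $\varepsilon$.

Near a point of $D\setminus Z$ the local monodromy is a reflection. So each local component of $\widetilde\Lambda$ has coordinates $(v,\lambda_2,\dots,\lambda_\mu)$, with $v=\sqrt u\ne0$. The ring $\mathcal A$ consists of the functions that extend holomorphically to $v=0$ in all these charts. By $(*)$, each $P_i$ lies in $\mathcal A$.

*Step 1: the $P_i$ are local coordinates on $\widetilde\Lambda$, and also at the added points $v=0$.*

In such a chart the Jacobian of $P$ is $2vJ$, so $vJ$ is holomorphic. Hence $J^2\Delta\in\mathcal A$. This function is invariant, because $W$ changes $J$ only by signs. By Lemma 3 it is holomorphic on $\Lambda$.

We compute it on the axis $\lambda=(-t,0,\dots,0)$. A period $\int_\gamma\omega/d_xF$ is the integral of $\omega/(2\pi iF)$ over a tube around $\gamma$. Differentiating under the integral sign gives
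$$\partial_jP_i=\partial_1\int_{\gamma_i}e_j\,dx/d_xF .$$
On the axis, the integral on the right is $c_{ij}t^{\alpha_j-1}$ by scaling, and $\det(c_{ij})\ne0$ by Fact 4. All $\alpha_j$ exceed $1$, and $\sum\alpha_j=3\mu/2$ by symmetry. So on the axis
$$J=C\,t^{\sum(\alpha_j-2)}=C\,t^{-\mu/2}\quad(C\ne0),\qquad\Delta=(-t)^\mu .$$
Therefore $J^2\Delta$ is nonzero at $0$. After shrinking $\Lambda$, it has no zeros. Then $J$ has no zeros on $\widetilde\Lambda$, and $vJ$ has none on $v=0$. This proves Step 1.

*Step 2: each $\lambda_j$ is a polynomial in $P_1,\dots,P_\mu$.*

By Step 1, the derivations $\partial/\partial P_i$ are defined on $\widetilde\Lambda$ and preserve $\mathcal A$. Each lowers weights by $\varepsilon$. So every derivative of $\lambda_j$ of order greater than $\nu_j/\varepsilon$ is an element of $\mathcal A$ of negative weight, and vanishes. The Taylor series of $\lambda_j$ in the $P_i$ therefore terminates. The resulting polynomial identity holds on all of $\widetilde\Lambda$, which is connected.

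*Step 3: the $\lambda_j$ are basic invariants of $W$.*

By Step 1 the $P_i$ are algebraically independent. So $\mathbb C[P_1,\dots,P_\mu]\subset\mathcal A$ is the symmetric algebra of the reflection representation $H_{\mathbb C}$. By Step 2, $\lambda_j$ is an invariant element of this algebra, homogeneous of degree $\nu_j/\varepsilon$.

Conversely, a homogeneous invariant polynomial in the $P_i$ extends holomorphically to $\Lambda$, by Lemma 3. It has a weight, and all $\nu_j$ are positive, so it is a polynomial in the $\lambda_j$. Thus
$$\mathbb C[P_1,\dots,P_\mu]^W=\mathbb C[\lambda_1,\dots,\lambda_\mu].$$
The largest degree of a basic invariant is therefore $h=\nu_1/\varepsilon=1/\varepsilon$. ∎

## 8. End of the proofs

**Proposition 5.** *Two elliptic germs in $n$ variables whose root systems have the same type are equivalent.*

*Proof.* Both germs satisfy (7), say with polynomials $g$ and $g'$. They have the same $\mu$ and $h$. Proposition 4 and the formula $\mu=(1/a-1)(1/b-1)$ give
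$$a+b=\frac12+\frac1h,\qquad(\mu-1)\,ab=\frac12-\frac1h .$$
For $\mu>1$ these equations determine the unordered pair $a,b$. For $\mu=1$ they give $a+b=1$, so $a=b=\frac12$. We may therefore assume that $g$ and $g'$ lie in the same vector space $V$ of polynomials of degree $1$ for the weights $a,b$.

Consider the map $(p,q)\mapsto g(p,q)\in V$, defined on pairs of quasihomogeneous polynomials of degrees $a$ and $b$. Its differential at $(x,y)$ is $(p,q)\mapsto pg_x+qg_y$. This is surjective, since $\sigma<1$ means that $Q_g$ vanishes in degree $1$.

The pairs that are local coordinate systems form a Zariski open set containing $(x,y)$. So the polynomials equivalent to $g$ contain a nonempty Zariski open subset of $V$. The same holds for $g'$, and two such subsets meet. ∎

**(2) ⇒ (1).** Let $f$ be elliptic. By Fact 2, every jet close to that of $f$ defines an elliptic germ with Milnor number at most $\mu$. There are finitely many root systems of type A, D or E and rank at most $\mu$. By Proposition 5, these germs fall into finitely many equivalence classes. So $f$ is simple, and Theorem I is proved. ∎

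**Proof of Theorem II.** By Theorem I both germs are elliptic. The Weyl groups of types $A_k$, $D_k$ ($k\ge4$), $E_6$, $E_7$, $E_8$ have the pairwise distinct orders
$$(k+1)!,\qquad 2^{k-1}k!,\qquad 2^7\cdot3^4\cdot5,\qquad 2^{10}\cdot3^4\cdot5\cdot7,\qquad 2^{14}\cdot3^5\cdot5^2\cdot7 .$$
So isomorphic monodromy groups come from root systems of the same type. Add squares to make the numbers of variables equal, and apply Proposition 5. ∎

**Remark.** Arnold's list now follows as a consequence. The polynomials
$$x^{k+1}+y^2,\qquad x^2y+y^{k-1},\qquad x^3+y^4,\qquad x^3+xy^3,\qquad x^3+y^5$$
have weights as in (7). By Proposition 4, their pairs $(\mu,h)$ are $(k,k+1)$, $(k,2k-2)$, $(6,12)$, $(7,18)$ and $(8,30)$. Their types are therefore $A_k$, $D_k$, $E_6$, $E_7$ and $E_8$. By Theorems I and II, every simple singularity is stably equivalent to one of them.
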